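\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NS}{\operatorname{NS}}

\setlist{itemsep=2pt,topsep=5pt}
\title{A nine-charge counterexample to GNS Conjecture 1.8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Duan's theorem that both parts of
Conjecture 1.8 of Gabrielov, Novikov, and Shapiro (GNS) are false. An explicit
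generic configuration of nine unit charges in $\R^3$ has no effective Voronoi
one-cell, yet its Coulomb potential has a nondegenerate critical point of
index one. The same nine charges violate the relative inequality on proper
subspaces of every positive dimension. With more charges, the argument covers
every exponent $\alpha\geq1/2$.
\end{abstract}

\tableofcontents

\section{Statement and conventions}

Unit charges at distinct sites $P_1,\dots,P_\ell\in\R^n$ define, away from the
sites, the potential
\begin{equation}
 V_\alpha(x)=\sum_{i=1}^{\ell}|x-P_i|^{-2\alpha}.
\end{equation}
The Coulomb case is $\alpha=1/2$. Write $a_\alpha^j$ for the number of its
critical points of index $j$, the index being the number of negative Hessian
eigenvalues. Write $\sharp^j$ for the number of effective $j$-dimensional
Voronoi cells. Conjecture 1.8(a) of Gabrielov--Novikov--Shapiro
(GNS)~\cite{GNS} predicts that generic configurations satisfy
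\begin{equation}\label{eq:ambient}
 a_\alpha^j\leq\sharp^j\qquad\text{for all $j$ and all }\alpha\geq1/2.
\end{equation}
Part (b) concerns an affine subspace $L$ that meets the Voronoi diagram
generically, and predicts
\begin{equation}\label{eq:relative}
 a_{\alpha,L}^j\leq\sharp_L^j.
\end{equation}
Here $a_{\alpha,L}^j$ counts the index-$j$ critical points of $V_\alpha|_L$,
and $\sharp_L^j$ counts the relatively effective cells that meet $L$ in
dimension $j$.

Duan~\cite[Theorem~1.1]{Duan} disproved both parts at $\alpha=1/2$ by certified
computation. We prove that theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\alpha\geq1/2$. There is a generic configuration of unit
charges in $\R^n$, with nine sites if $\alpha=1/2$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $a_\alpha^{n-2}\geq1$ and $\sharp^{n-2}=0$;
\item for each $1\leq d\leq n-1$, some affine $d$-plane $L_d$ contains no site,
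 meets the Voronoi diagram generically, and has
 $a_{\alpha,L_d}^{d-1}\geq1$ and $\sharp_{L_d}^{d-1}=0$.
\end{enumerate}
In particular, Conjecture 1.8(a) fails for the Coulomb potential in $\R^3$,
and Conjecture 1.8(b) fails on a proper $d$-plane in $\R^{d+2}$ for every
$d\geq1$. On the other hand, \eqref{eq:relative} holds for every configuration
when $\dim L=0$.
\end{theorem}

In the last assertion, a function on a point is regarded as having one
nondegenerate critical point, of index zero. The critical points produced in
(a) and (b) are nondegenerate. The proof occupies
Sections~\ref{sec:sites}--\ref{sec:critical} and~\ref{sec:relative}.

\subsection{Voronoi terminology}

We use the definitions of GNS. A \emph{cell} $S$ is a nonempty set consisting
of all points with a given set $\NS(S)$ of nearest sites. It is an open subset
of the affine space of points equidistant from those sites. The cell is
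\emph{effective} if it meets $\conv\NS(S)$. The configuration is
\emph{generic} if each cell $S$ has $\operatorname{codim}S+1$ nearest sites and
misses the boundary of $\conv\NS(S)$. As in~\cite{Duan}, the boundary of a
convex set means its relative boundary, which is empty for a point.

Given $L$, the \emph{projected hull} of $S$ is $\conv\pi_L\NS(S)$, where
$\pi_L$ is the orthogonal projection onto $L$. The cell is \emph{effective
relative to $L$} if it meets its projected hull. The subspace $L$ \emph{meets
the diagram generically} if each cell $S$ that meets $L$ is transverse to $L$,
has $\operatorname{codim}S+1$ nearest sites, and misses the boundary of its
projected hull.

\subsection{The large-exponent theorem of GNS}

The conjecture was motivated by \cite[Theorem~1.7]{GNS}. Once a generic
configuration is fixed, that theorem gives $a_\alpha^j=\sharp^j$ for $j<n$ and
all $\alpha$ beyond some threshold. We do not use this result.
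Theorem~\ref{thm:main} shows that no single threshold serves all
configurations of unit charges.

\section{The earlier 24-charge configurations}

Edelsbrunner--Fillmore--Oliveira~\cite[Result~3]{EFO} presented the 24 vertices
of the truncated octahedron as a counterexample to part (a). These vertices
lie on one sphere, so they are not generic. Duan~\cite{Duan} found a generic
rational perturbation with $a_{1/2}^1\geq18>14=\sharp^1$. The verification
evaluates more than $50{,}000$ exact determinants and encloses 18 critical
points by interval arithmetic. For part (b), Duan uses a second 24-charge
configuration and a further interval computation.

We arrange instead that the relevant cell count is zero, so that one critical
point suffices. GNS already observe, in their introduction, that the Voronoi
vertex of an obtuse triangle is not effective. Suitable \emph{unequal} charges
on an obtuse triangle nevertheless create a local minimum in its plane. We
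split each of the two heavy charges into unit charges along the long side.
This creates no acute or right triangle, and the minimum can be kept exactly
at the origin.

Choosing three charges to make a prescribed point a planar minimum is an
existing idea; see Giorgadze--Khimshiashvili~\cite{GK}. For part (b) we borrow
two ideas from~\cite[Section~4]{Duan}: two sites can determine the diagram
along $L$ while all the sites contribute to the potential, and extra
coordinates add negative Hessian directions. The observation about $\dim L=0$
is also Duan's. Our proofs assume no result from these papers.

\section{An obtuse generic counterexample to part (a)}

\subsection{Site coordinates}\label{sec:sites}

Fix $n\geq2$ and $\alpha\geq1/2$, and put $q=2\alpha+2\geq3$. Choose numbers
\begin{equation}\label{eq:weights}
 (2/5)^{\alpha+1}>w_1>\dots>w_m>0,\qquad w_1+\dots+w_m=1.
\end{equation}
This is possible for any $m>(5/2)^{\alpha+1}$, by taking the $w_k$ close to
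$1/m$. For $\alpha=1/2$ take
\[
 m=4,\qquad (w_1,w_2,w_3,w_4)=(0.252,\ 0.251,\ 0.249,\ 0.248),
\]
which is allowed because $0.252^2=0.063504<0.064=(2/5)^3$.

Set $r_k=w_k^{-1/q}$ and $t_k=\sqrt{r_k^2-1/4}$. By \eqref{eq:weights},
\begin{equation}\label{eq:t}
 r_k^2>\tfrac52,\qquad \tfrac32<t_1<\dots<t_m.
\end{equation}
With $e_1,\dots,e_n$ the standard basis, place unit charges at the $2m+1$ sites
\begin{equation}\label{eq:sites}
 A=e_2,\qquad B_k^\pm=\pm t_ke_1-\tfrac12e_2\quad(1\leq k\leq m).
\end{equation}
Thus $|A|=1$, $|B_k^\pm|=r_k$, and $|B_k^\pm|^{-q}=w_k$.

\subsection{Genericity and effectiveness}

\begin{proposition}\label{prop:obtuse}
Suppose that a configuration in $\R^n$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every line through two sites makes an angle less than $\pi/4$ with the
 $x_1$-axis;
\item every nearest-site set $\NS(S)$ is affinely independent.
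\end{enumerate}
Then it is generic, and $\sharp^j=0$ for all $j\leq n-2$.
\end{proposition}

\begin{proof}
We first show that a cell $S$ with at least three nearest sites is not
effective. Take any $x\in S$ and translate so that $x=0$. The nearest sites
then have equal norms. By (i) their first coordinates are distinct. Let $P$
and $Q$ be those with the least and greatest first coordinate, and put
$u=P+Q$. Then
\[
 P\cdot u=Q\cdot u=\tfrac12|u|^2.
\]
For any other nearest site $M$, both $M-P$ and $Q-M$ make an angle less than
$\pi/4$ with $e_1$. Hence
\[
 0<(M-P)\cdot(Q-M)=M\cdot u-\tfrac12|u|^2.
\]
Such an $M$ exists, so $u\neq0$. Every nearest site therefore has positive
inner product with $u$, and $x=0$ is not in $\conv\NS(S)$.

By (ii), the equidistance equations of a cell with $k+1$ nearest sites have
rank $k$, so the cell has codimension $k$. If $k\geq2$, we have just shown that
it misses $\conv\NS(S)$ altogether. If $k=1$, the boundary of this hull
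consists of two sites; neither is in $S$, since a site is its own unique
nearest site. If $k=0$, the boundary is empty. Both conclusions follow.
\end{proof}

The sites \eqref{eq:sites} satisfy (i): they lie in the $x_1x_2$-plane, and the
lines joining them have slope $0$ or $\pm3/(2t_k)$, where $3/(2t_k)<1$. They
also satisfy (ii). Indeed, all the $B_k^\pm$ lie on a line that misses $A$, and
a sphere meets this line at most twice. A nearest-site set thus consists of at
most two points of the line, possibly together with $A$.

\subsection{The critical point at the origin}\label{sec:critical}

For $P\neq0$, the gradient and Hessian of $|x-P|^{-2\alpha}$ at $x=0$ are
\begin{equation}\label{eq:one-charge}
 2\alpha|P|^{-q}P
 \qquad\text{and}\qquad
 2\alpha|P|^{-q}\left(q\,\frac{PP^T}{|P|^2}-I\right).
\end{equation}
Since $B_k^++B_k^-=-e_2$, we get
\begin{equation}\label{eq:gradient}
 \nabla V_\alpha(0)=2\alpha\Bigl(1-\sum_kw_k\Bigr)e_2=0.
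\end{equation}
Put $\sigma=\sum_kw_k/(2r_k^2)$, so that $0<\sigma<1/5$ by \eqref{eq:t}.
Summing over the sites gives $\sum_P|P|^{-q}=3$ and
\[
 \sum_P|P|^{-q}\frac{PP^T}{|P|^2}
 =e_2e_2^T+\sum_k\frac{w_k}{r_k^2}
   \Bigl(2t_k^2\,e_1e_1^T+\tfrac12e_2e_2^T\Bigr)
 =(2-\sigma)e_1e_1^T+(1+\sigma)e_2e_2^T.
\]
Consequently
\begin{equation}\label{eq:hessian}
 D^2V_\alpha(0)
 =2\alpha\diag\bigl(q(2-\sigma)-3,\ q(1+\sigma)-3,\ -3,\dots,-3\bigr).
\end{equation}
The first two entries are positive, because $q\geq3$ and $0<\sigma<1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:obtuse}, the configuration \eqref{eq:sites} is generic
and $\sharp^{n-2}=0$. By \eqref{eq:gradient} and \eqref{eq:hessian}, the origin
is a nondegenerate critical point of index $n-2$.
\end{proof}

\subsection{Nearby configurations and the global-Morse reading}\label{sec:open}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that
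stricter notions of genericity lead to the same conclusion.

Condition (i) is open, and a nondegenerate critical point persists, with its
index, by the implicit function theorem. Both features therefore hold on an
open neighborhood $U$ of the configuration \eqref{eq:sites}. Say that sites are
in \emph{general position} if any $n+1$ or fewer are affinely independent and
no $n+2$ lie on a sphere. This holds outside a proper algebraic subset of the
space of configurations, and it implies (ii). Every configuration in $U$ that
is in general position is thus a generic counterexample. Some of these have
rational coordinates.

Almost all of them also have only nondegenerate critical points. The argument
is standard; compare \cite[Theorem~6.2]{MC} and \cite[Section~3.5]{Duan}. By
\eqref{eq:one-charge}, the derivative of $\nabla V_\alpha(x)$ with respect to
one site is invertible, since its eigenvalues are nonzero multiples of $q-1$
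and $-1$. The pairs consisting of a configuration in $U$ and one of its
critical points therefore form a manifold. A configuration is a regular value
of the projection of this manifold to $U$ exactly when all its critical points
are nondegenerate. Sard's theorem gives the claim.

\section{The relative inequality on proper subspaces}\label{sec:relative}

\subsection{A plane with one relatively effective cell}

Keep the sites \eqref{eq:sites}, and let $1\leq d\leq n-1$. Put
\[
 E=\operatorname{span}(e_2,\dots,e_{d+1}),\qquad L_d=\eps e_1+E.
\]
Since $t_1>3/2$, every sufficiently small $\eps>0$ satisfies
\begin{equation}\label{eq:eps}
 \eps<t_1,\qquad \eps^2+\tfrac94<(t_1-\eps)^2.
\end{equation}
No site then lies on $L_d$. The projection of $A$ to $L_d$ is
$A'=\eps e_1+e_2$, and all the $B_k^\pm$ have the same projection
$B'=\eps e_1-\frac12e_2$. For $x\in L_d$,
\begin{equation}\label{eq:distances}
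 |x-A|^2=|x-A'|^2+\eps^2,\qquad
 |x-B_k^\pm|^2=|x-B'|^2+(t_k\mp\eps)^2.
\end{equation}
Everywhere on $L_d$, the site $B_1^+$ is thus strictly closer than the other
$B_k^\pm$. A cell meeting $L_d$ has nearest-site set $\{A\}$, $\{B_1^+\}$, or
$\{A,B_1^+\}$. The first two cells are open in $\R^n$. The third is open in a
hyperplane with normal $A-B_1^+$, and it is transverse to $L_d$ because
$(A-B_1^+)\cdot e_2=3/2\neq0$.

Every projected hull is contained in the segment $[A',B']$, whose length is
$3/2$. For $x$ on this segment, \eqref{eq:eps} and \eqref{eq:distances} give
\[
 |x-A|^2\leq\tfrac94+\eps^2<(t_1-\eps)^2\leq|x-B_k^\pm|^2.
\]
The whole segment therefore lies in the open cell of $A$, and every other cell
misses its projected hull. The projected hull of the cell of $A$ is the point
$A'$, with empty boundary. Hence $L_d$ meets the diagram generically, and only
the cell of $A$ is relatively effective. That cell meets $L_d$ in dimension
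$d$, so
\begin{equation}\label{eq:relative-count}
 \sharp_{L_d}^{d-1}=0.
\end{equation}

\subsection{The restricted critical point}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The function $V_\alpha(\eps e_1+y)$, with $y\in E$, is smooth near
$(\eps,y)=(0,0)$. For $\eps=0$, formulas \eqref{eq:gradient} and
\eqref{eq:hessian} show that $y=0$ is a critical point, with the $d\times d$
Hessian
\[
 2\alpha\diag\bigl(q(1+\sigma)-3,\ -3,\dots,-3\bigr).
\]
This matrix is nonsingular and has index $d-1$. By the implicit function
theorem, $V_\alpha|_{L_d}$ has a nondegenerate critical point of index $d-1$
for all small $\eps$. Choose such an $\eps>0$ satisfying \eqref{eq:eps}, and
apply \eqref{eq:relative-count}.
\end{proof}

\subsection{Dimension zero}

Let $L=\{x\}$, with any configuration. The cell containing $x$ has projected
hull $\{x\}$, so it is relatively effective and $\sharp_L^0=1$. The domain of
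$V_\alpha|_L$ has at most one point, so $a_{\alpha,L}^0\leq1$. This completes
the proof of Theorem~\ref{thm:main}.\qed

\section{Excluded repairs}

Duan~\cite[Section~5]{Duan} leaves open whether \eqref{eq:ambient} could hold
up to a universal additive or multiplicative constant. It cannot.

\begin{proposition}
For all $n\geq2$, $\alpha\geq1/2$, and $N\geq1$, some generic configuration of
unit charges in $\R^n$ has $a_\alpha^{n-2}\geq N$ and $\sharp^{n-2}=0$.
\end{proposition}

\begin{proof}
Take the union of the translates of \eqref{eq:sites} by
$Te_1,2Te_1,\dots,NTe_1$. For large $T$ it satisfies (i). On a ball of fixed
radius about the critical point of one copy, the potential of the other copies
tends to zero in $C^2$ as $T\to\infty$. For large $T$ the union therefore has
at least $N$ nondegenerate critical points of index $n-2$. A small
perturbation into general position preserves these points and (i), and it
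ensures (ii). Now apply Proposition~\ref{prop:obtuse}.
\end{proof}

\section{Verification and limitations}

No step relies on machine computation, and the decimals in
Section~\ref{sec:sites} are exact. The nine displayed sites have algebraic
coordinates; Section~\ref{sec:open} shows that rational counterexamples exist
nearby but does not list one. We do not claim that nine is the least possible
number of charges. The counts for the particular 24-charge configurations
of~\cite{EFO,Duan} are neither used nor reproved.

\section{Logical summary}

\begin{center}
\begin{tabularx}{0.96\linewidth}{@{}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Fact & Role\\
\midrule
All slopes lie in $(-1,1)$, and all sites but one are collinear
 & The configuration is generic and $\sharp^{n-2}=0$.\\
The origin is critical, with Hessian signs $(+,+,-,\dots,-)$
 & $a_\alpha^{n-2}\geq1$, so part (a) fails.\\
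All projected hulls lie in the cell of $A$
 & $\sharp_{L_d}^{d-1}=0$.\\
The Hessian on $E$ has signs $(+,-,\dots,-)$
 & $a_{\alpha,L_d}^{d-1}\geq1$, so part (b) fails for each $d\geq1$.\\
A point $L$ lies in a relatively effective cell
 & Part (b) holds in dimension zero.\\
\bottomrule
\end{tabularx}
\end{center}

\section*{AI usage statement}
The construction, the proofs, and the text were produced by Claude, an AI
model. Reference~\cite{GK} is cited from memory and for attribution only.

\end{document}
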